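# Coherence with units: a sharp bound, and the failure of the triple-dual conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Došen and Petrić proved that the graph functor on the free unit-free \*-autonomous category is faithful. We extend this to arbitrary objects. On a hom-set with k negative occurrences of the unit, the graph functor is at most k!-to-one, whatever the size of the objects, and this bound is sharp. It follows that the word problem, which is PSPACE-complete, is fixed-parameter tractable in k. For each fixed k, finitely many additional equations make the functor faithful on these hom-sets. No finite set works for all k, even for symmetric monoidal closed categories. In particular, Soloviev's triple-dual conjecture is false.

## 1. Introduction

Let **F** be the free \*-autonomous category on a countable set of letters. We write ⊗, ⅋, 1, ⊥, ¬ for its operations, and put A⊸B = ¬A⅋B and A\* = A⊸1. The functor G: **F** → *Br* sends an arrow to its Kelly–Mac Lane graph, which pairs the occurrences of letters in its source and target.

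### Known results

The main theorem of Došen and Petrić [DP1] says that G is faithful on the free proof-net category. This is the full subcategory of **F** on the unit-free objects [DP2]. In [DP2] they also allow units, under a restriction analogous to that of Kelly and Mac Lane [KM]. See [DRS] for recent work on unit-free coherence.

On all of **F**, the functor G is not faithful. Arrows are proof nets modulo Trimble's rewiring, by work of Blute, Cockett, Seely and Trimble [BCST], Lamarche and Straßburger [LS], and Hughes [H1]. For objects of size N with k negative units, this gives a bound of Nᵏ arrows per graph and a decision procedure running in time N^{O(k)}. Heijltjes and Houston [HH] proved that equality in **F** is PSPACE-complete. For the intuitionistic fragment, Acclavio, Heijltjes and Hughes [AHH] recently gave efficient canonical nets.

A *graph equation* is an equation f = g between arrows f, g: A → B of **F** with Gf = Gg. A category *satisfies* it if it holds under every interpretation of the letters. Making G faithful means imposing all graph equations. Soloviev [S] studied this problem of *full coherence* for symmetric monoidal closed categories. The basic example is the triple-dual equation of [KM],

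(TD)  η_{p\*} ∘ (η_p)\* = id : p\*\*\* → p\*\*\*,

where η_A: A → A\*\* is the canonical arrow. His *triple-dual conjecture* (see [ESMS]) asserts that, in symmetric monoidal closed categories, (TD) implies every equation between canonical arrows of the same balanced type. A type is *balanced* if each of its letters occurs exactly twice, with opposite variances.

### New results

The *index* of a hom-set **F**(A,B), or of an equation in it, is the number of occurrences of ⊥ in the negation normal forms of ¬A and B. Unit-free hom-sets have index 0, and (TD) has index 3.

**Theorem A.** *Let* **F**(A,B) *have index k.*

1. *At most k! arrows A → B have the same graph. For every k this bound is attained.*
2. *Equality of two arrow terms of type A → B and total length N is decidable in time (k!)²·N^{O(1)}.*

The unit-free case of part 1 is the theorem of [DP1]. The cases k ≤ 1 are immediate from rewiring. For k ≥ 2, the theorem replaces Nᵏ by the optimal bound, which does not depend on N. The proof describes the fibres of G exactly (Proposition 2).

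**Theorem B.** *For every k there is a finite set of graph equations that implies, in \*-autonomous categories, all graph equations of index at most k. Imposing this set makes G faithful on every hom-set of index at most k.*

**Theorem C.** *For every n ≥ 2 there are parallel arrows fₙ, gₙ of balanced type in the free symmetric monoidal closed category, and a \*-autonomous category that satisfies all graph equations of index at most n+1 but not fₙ = gₙ.*

*Hence no finite set of graph equations implies full coherence, either for \*-autonomous or for symmetric monoidal closed categories. The case n = 2 refutes the triple-dual conjecture.*

The proofs rest on Hughes's presentation of **F**, recalled next. We do not treat the mix rule.

## 2. Nets

Formulas are taken in negation normal form. A *sequent* Γ is a nonempty list of formulas, viewed as a forest. Leaves p and 1 are *positive*, and leaves ¬p and ⊥ are *negative*.

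A *linking* is a function from negative leaves to positive leaves that, for each letter p, maps the ¬p-leaves bijectively onto the p-leaves. Its edges between letters are *links*, and they form its *graph*. Its restriction to the ⊥-leaves is its *jump function*.

A *switching* selects one child of every ⅋-vertex. The *switching graph* is the undirected multigraph consisting of the links, the jumps and the forest edges, with the edges from ⅋-vertices to unselected children deleted. A linking is *correct* if every switching graph is a tree. A *rewiring* passes between two correct linkings that differ at one ⊥-leaf.

**Theorem (Hughes [H1, H2]).** *Arrows A → B of* **F** *correspond bijectively to correct linkings of the sequent ¬A, B modulo rewiring. Under this correspondence:*

- *identities and structural isomorphisms join corresponding leaves, with one extra jump where a unit isomorphism requires it;*
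- *the tensor of arrows is disjoint union;*
- *negation and transposition leave linkings unchanged;*
- *composition is path composition: follow the two functions alternately until an outer leaf is reached.*

Replacing a comma by ⅋ does not affect correctness. As usual, we regard a correct linking of any sequent Γ as an arrow 1 → ⅋Γ. Cut is then path composition. The functor G forgets the jumps.

We also need the standard description of substitution.

**(S)** Let θ substitute formulas for letters. A linking of fθ is obtained from a linking of f as follows. Replace each link on p by the identity linking of θ(p). Redirect any jump into that link to an arbitrary positive leaf of this identity linking.

Indeed, this replaces an edge of each switching graph by a tree, so it preserves correctness. The choices of targets differ by rewirings. Up to those choices, the operation preserves path composition, tensor, transposition and the structural arrows. It is therefore the substitution functor.

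## 3. Blocks and sinks

Fix a sequent Γ and a graph on it. Let Z be the set of ⊥-leaves, and let k = |Z|. We use a version of Danos's contraction [D] for partial jump functions.

Let j be a jump function defined on D ⊆ Z. Let Π(j) be the finest partition of the vertices of Γ into *blocks* such that:

1. the two ends of every link, of every jump of j, and of every edge from a ⊗-vertex to a child lie in one block;
2. a ⅋-vertex whose children lie in one block also lies in that block.

The partition is computed from singletons by successive merges, in polynomial time. A ⅋-vertex is *open* if its children lie in different blocks. A *sink* is a block containing no open vertex.

We use three facts.

**(B1)** In every switching graph of j, each block is connected by edges inside it, without using edges from open vertices to their children. This follows by induction on the merges.

**(B2)** For z ∉ D, the partition Π(j ∪ {z↦t}) depends only on Π(j), on z, and on the block of t. Indeed, it is obtained by merging the blocks of z and t and closing under rule 2.

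**(B3)** Let j′ be a correct total extension of j, and let z ∉ D. Moving j′(z) to another positive leaf in the same block of Π(j) preserves correctness. Indeed, by (B1), the two targets are connected in every switching graph without using the jump from z.

For a switching s, let Q_s be the multigraph on the blocks that has, for each open vertex, an edge from its block to the block of its selected child.

Suppose j has a correct total extension, and put r = |Z∖D|. Each switching graph of j is then a tree with r edges deleted. By (B1), Q_s is obtained from it by contracting subtrees. Hence

**(B4)** Q_s is a forest with r+1 components.

**Lemma 1.** *Suppose j has a correct total extension.*

*(a) If r ≥ 1, some sink is disjoint from Z∖D. For every such sink S and every correct total extension j′, there is z ∈ Z∖D with j′(z) ∈ S.*

*(b) If r = 0, then Π(j) has a single block.*

*Proof.* A finite oriented tree has a vertex with no outgoing edge. So, by (B4), there are at least r+1 sinks. At least one of them avoids the r elements of Z∖D.

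Let S be any such sink. Each open vertex has a child outside S. Choose a switching that always selects such a child. Then S is a whole component of the switching graph of j.

If r = 0, this graph is connected, which proves (b). If r ≥ 1, it is disconnected, so one of the additional jumps of j′ must have an end in S. That end is not its source, so it is its target. ∎

## 4. Proof of Theorem A

Fix a linear order on the vertices of Γ, and order blocks by their least vertices.

Let σ = (z₁,…,z_k) be an ordering of Z. Start with Π₀ = Π(∅), and for i = 1,…,k do the following:

- let Sᵢ be the first sink of Πᵢ₋₁ that is disjoint from {zᵢ,…,z_k};
- obtain Πᵢ by merging Sᵢ with the block of zᵢ and closing under rule 2.

Discard σ if some Sᵢ does not exist. Note that Sᵢ depends only on z₁,…,zᵢ₋₁. Define

Box(σ) = { j : j(zᵢ) is a positive leaf of Sᵢ for every i }.

Call σ *good* if Box(σ) contains a correct jump function.

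**Proposition 2.** *Join two good orderings when their boxes intersect. The connected components of the resulting graph correspond bijectively to the rewiring classes of correct jump functions.*

*Proof.* We prove two claims.

*Claim 1. If σ is good, all members of Box(σ) are correct and lie in one rewiring class.*

By (B2) and induction, every j ∈ Box(σ) satisfies

Π(j restricted to {z₁,…,zᵢ₋₁}) = Πᵢ₋₁.

So, by (B3), changing one coordinate of a correct member within the box preserves correctness. Any member can be reached from a correct one by at most k such changes.

*Claim 2. If j and j′ are correct and differ in at most one place, they lie in a common box.*

Suppose z₁,…,zᵢ₋₁ have been chosen so that j and j′ both send z_h into S_h for each h < i. Put D = {z₁,…,zᵢ₋₁}. The restrictions of j and j′ to D both have partition Πᵢ₋₁.

By Lemma 1, the sink Sᵢ exists, and there are z, z′ ∉ D with j(z) ∈ Sᵢ and j′(z′) ∈ Sᵢ. If j and j′ agree at z, take zᵢ = z. Otherwise, if they agree at z′, take zᵢ = z′. In the remaining case z = z′, because they differ in at most one place, and we take this leaf as zᵢ. In every case both functions send zᵢ into Sᵢ. This proves Claim 2.

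Taking j = j′ in Claim 2 shows that the good boxes cover the correct jump functions. By Claim 1, a chain of intersecting good boxes stays within one rewiring class. By Claim 2, every sequence of rewirings is covered by such a chain. ∎

There are k! orderings of Z. Proposition 2 and Hughes's theorem therefore give the upper bound in Theorem A.

**Sharpness.** For k = 0, take the identity of a letter. For k ≥ 1, take A = B = ⊥⊗⋯⊗⊥ with k factors. (The case k = 2 is a standard example; see [H1].) The sequent is

1⅋⋯⅋1, ⊥⊗⋯⊗⊥.

Two jumps with the same target create a cycle, so every correct jump function is a bijection. Every bijection is correct, since it represents a permutation of the tensor factors. Distinct bijections differ in at least two places, so there are no rewirings. Thus exactly k! arrows have the empty graph.

**The algorithm.** Compute linkings for the two terms by path composition, and compare their graphs. If the graphs agree, compute all the boxes.

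By Claim 1, goodness can be tested on any one member of a box. By (B1) and Lemma 1(b), a total j is correct exactly when Π(j) has one block and a switching graph has one edge fewer than it has vertices. This takes polynomial time.

Two boxes intersect exactly when they intersect in each coordinate. So the graph of Proposition 2 can be built and searched in time (k!)²·N^{O(1)}. ∎

## 5. Proof of Theorem B

Let j and j′ be correct jump functions for the same graph on Γ, with k ≥ 1. We derive the equation j = j′ from a graph equation whose size is bounded in terms of k. Up to renaming letters there are only finitely many of these, so the theorem follows.

In this section, blocks and open vertices are those of Π(∅). By (B3), we may assume that all jumps of j and j′ into a block S have the same target t_S.

### Step 1. Special blocks

Let d(S) be the number of open vertices in S. By (B4),

(1)  Σ_S (1 − d(S)) = k+1.

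Call S *special* if it meets Z ∪ j(Z) ∪ j′(Z), or if d(S) ≥ 2. Call the other blocks *ordinary*.

By Lemma 1, every sink meets Z ∪ j(Z), so there are at most 2k sinks. By (1), the sum of d(S)−1 over blocks with d(S) ≥ 2 is less than k. Hence there are at most 4k special blocks, and they contain at most 5k open vertices in total. Each ordinary block has exactly one open vertex.

Draw arcs from the block of each open vertex to the blocks of both its children. There is no directed cycle, because a simple directed cycle would lie in some Q_s. We can therefore define nonempty sets of special blocks recursively:

- for a special block S, τ(S) = {S};
- for an open vertex v with children in S′ and S″, τ(v) = τ(S′) ∪ τ(S″);
- for an ordinary block S with open vertex v, τ(S) = τ(v).

**Lemma 3.** *For each open vertex v in a special block, choose any ρ(v) ∈ τ(v). Let M be the multigraph on the special blocks whose edges are the jumps of j and, for each such v, an edge from the block of v to ρ(v). Then M is a tree. The same holds for j′.*

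*Proof.* Ordinary blocks contribute zero to (1). So M has one edge fewer than it has vertices, and it suffices to prove that M is connected.

Construct Π(j) from Π(∅) by successive merges. We maintain this invariant: for every class other than a single ordinary block, the sets τ(S), with S in the class, all lie in one component of M.

The invariant holds initially. A merge along a jump preserves it, because the jump is an edge of M.

Consider a merge by rule 2 at an open vertex v in a block S. The class containing both children of v contains at least two blocks. So the invariant applies to it, and τ(v) lies in its component of M. If S is special, the edge to ρ(v) puts τ(S) in that component. If S is ordinary, then τ(S) = τ(v). In both cases the invariant is preserved.

By Lemma 1(b), the process ends with a single class. Hence M is connected. ∎

### Step 2. A small equation

A *region* is the set of all ordinary blocks with one given value of τ. There are at most 2^{4k} regions. A *producer* is a special block or a region. A *consumer* is a region, an open vertex of a special block, or the extra symbol "out".

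A *wire* is a vertex u that is a root of Γ or a child of an open vertex. It runs from the producer containing u to the following consumer:

- "out", if u is a root;
- the parent of u, if that parent lies in a special block;
- the region containing the parent of u, otherwise.

Whenever some wire runs from P to C ≠ P, introduce a letter x_{PC}. Let θ(x_{PC}) be the ⅋ of the subformulas at all wires from P to C. Put

In(C) = ⅋_P x_{PC},  Out(P) = ⊗_C ¬x_{PC}.

These products are nonempty. For regions this follows from the acyclicity noted in Step 1.

For a region R, let T_R = In(R) ⊗ Out(R). For a special block S, let T_S be the tensor of:

- Out(S);
- In(v), for each open vertex v ∈ S;
- one ⊥ for each element of Z ∩ S;
- one 1, if S contains a target of j or j′.

Let Δ be the sequent consisting of all the T_P and In(out). Its size is bounded in terms of k. Each letter occurs in Δ once with each sign, so Δ has a unique graph. Its ⊥-leaves correspond to Z. Define a jump function J on Δ by sending z to the 1 in T_S, where j(z) ∈ S. Define J′ from j′ in the same way.

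Both are correct. A switching of Δ amounts, apart from pendant vertices, to selecting a producer for each consumer. A region R selects either a special block in τ(R) or a region with strictly smaller τ. So following the selections from an open vertex v of a special block ends at some ρ(v) ∈ τ(v). Contract the links, the ⊗-edges and the selections made by regions, and discard pendant parts. What remains is a subdivision of the tree M of Lemma 3.

### Step 3. The equation J = J′ implies j = j′

For each block S, form the sequent consisting of:

- the subformulas at the wires lying in S;
- the negations of the subformulas at the open vertices and ⊥-leaves of S;
- one extra ⊥, if S contains a target.

Link it as follows. Keep the links inside S. Join the subformula at each open vertex or ⊥-leaf of S to its negation by the identity linking. Let the extra ⊥ jump to t_S.

This linking is correct. Each switching graph is the tree on S given by (B1), with further trees attached at single vertices.

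For a special block S, this is a correct linking of ¬T_Sθ, up to associativity and symmetry. For an ordinary block, it is an arrow from the ⅋ of its two incoming wires to the ⅋ of its outgoing wires. Compose these arrows within a region R, in an order compatible with the acyclic arcs, using ⅋ with identities to carry the other wires. This gives a correct linking of ¬T_Rθ.

Now cut all these linkings against Jθ, computed by (S). The remaining formula is In(out)θ, which is ⅋Γ up to associativity and symmetry.

We compute the resulting linking by path composition. Identity linkings carry each negative leaf of Γ to its copy in the linking of its own block. A letter then follows its original link and is carried back to Γ. A leaf z ∈ Z passes to its copy in Δ and follows J. It then follows the extra ⊥ of the target block S to t_S = j(z), and is carried back to Γ. The result is therefore j.

The same cuts applied to J′θ give j′. Hence J = J′ implies j = j′ in every \*-autonomous category. ∎

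## 6. Proof of Theorem C

### A quotient satisfying all equations of small index

Let ℓ and ℓ′ be correct linkings with the same graph, and let D be the set of leaves where they differ. Call them *m-close* if |ℓ(D)| ≤ m and |ℓ′(D)| ≤ m. Let ≈ₘ be the equivalence relation on parallel arrows generated by having m-close representatives.

**Lemma 4.** *The quotient* **F**/≈ₘ *is a \*-autonomous category satisfying every graph equation of index at most m.*

*Proof.* Negation, transposition and tensoring with a fixed linking clearly preserve m-closeness.

Compose ℓ and ℓ′ with a fixed linking, on either side. If the two paths from a negative leaf end differently, they first diverge at some d ∈ D. The endpoint of the path using ℓ is then determined by ℓ(d), so there are at most m such endpoints. The same holds for ℓ′. Thus composition preserves m-closeness, and ≈ₘ is a congruence for the \*-autonomous structure.

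An interpretation of the letters in the quotient is a substitution θ. If f = g is a graph equation of index at most m, then by (S), the arrows fθ and gθ have linkings that differ only at the original ⊥-leaves. There are at most m of these, so the linkings are m-close. ∎

### The arrows fₙ and gₙ

Take distinct letters x, p₀,…,pₙ, y₁,…,yₙ, q₁,…,qₙ, and put yₙ₊₁ = 1. Consider the hypotheses

- a : (p₁⊗⋯⊗pₙ ⊸ x)\*,
- b : (p₀ ⊸ y₁)\*,
- w₀ : p₀\*\* ⊸ (x ⊗ q₁\* ⊗ ⋯ ⊗ qₙ\*),
- wᵢ : (pᵢ\* ⊸ yᵢ₊₁) ⊸ (yᵢ ⊗ qᵢ), for 1 ≤ i ≤ n.

Let Kₙ be the tensor of their types. The type Kₙ → 1 is balanced, so it has only one graph.

We define fₙ, gₙ: Kₙ → 1 by linear λ-terms. A variable whose type is a letter is named by that letter. The variable hᵢ has type pᵢ\*, and cᵢ has type qᵢ\*. For s of type 1, the term s·t is s⊗t followed by the unit isomorphism.

```
fₙ = a(λ p₁⊗…⊗pₙ.
       let yₙ⊗qₙ     = wₙ(λhₙ. hₙ pₙ)              in
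       let yₙ₋₁⊗qₙ₋₁ = wₙ₋₁(λhₙ₋₁. hₙ₋₁ pₙ₋₁ · yₙ) in
       …
       let y₁⊗q₁     = w₁(λh₁. h₁ p₁ · y₂)         in
       let x⊗c₁⊗…⊗cₙ = w₀(λh₀. b(λp₀. h₀ p₀ · y₁)) in
       c₁ q₁ · … · cₙ qₙ · x)

gₙ = b(λp₀. let x⊗c₁⊗…⊗cₙ = w₀(λh₀. h₀ p₀) in t₁),  where

tᵢ   = let yᵢ⊗qᵢ = wᵢ(λhᵢ. tᵢ₊₁) in cᵢ qᵢ · yᵢ      (1 ≤ i ≤ n)
tₙ₊₁ = a(λ p₁⊗…⊗pₙ. h₁ p₁ · … · hₙ pₙ · x)
```

Here tᵢ has type yᵢ, and every variable is used exactly once. So these terms define arrows of the free symmetric monoidal closed category, and hence of **F**.

### The correct linkings of this type

The sequent consists of the following formulas. Brackets name the unit leaves.

- (¬p₁ ⅋ ⋯ ⅋ ¬pₙ ⅋ x) ⊗ ⊥[a]
- (¬p₀ ⅋ y₁) ⊗ ⊥[b]
- ((p₀⊗⊥[h₀]) ⅋ 1[e]) ⊗ (¬x ⅋ (q₁⊗⊥[c₁]) ⅋ ⋯ ⅋ (qₙ⊗⊥[cₙ]))
- ((pᵢ⊗⊥[hᵢ]) ⅋ yᵢ₊₁) ⊗ (¬yᵢ ⅋ ¬qᵢ), for 1 ≤ i ≤ n
- 1[o]

In Π(∅), let A, B, W₀ and Wᵢ be the blocks of the roots in the first four lines. The sinks are:

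- Hᵢ, for 0 ≤ i ≤ n, containing the link on pᵢ and the leaf hᵢ;
- Cᵢ, for 1 ≤ i ≤ n, containing the link on qᵢ and the leaf cᵢ;
- the links X on x and Yᵢ on yᵢ, for 1 ≤ i ≤ n;
- the single leaves Yₙ₊₁ = {yₙ₊₁}, E = {e} and O = {o}.

Call the sinks in the last two lines *bare*. They contain no ⊥-leaf. Every positive leaf lies in a sink.

Treat each iterated ⅋ as one multiple choice. A switching then makes the following independent choices of edges.

| Block | First choice | Second choice |
|---|---|---|
| A | one of H₁,…,Hₙ, X | |
| B | H₀ or Y₁ | |
| W₀ | H₀ or E | one of X, C₁,…,Cₙ |
| Wᵢ (i ≥ 1) | Hᵢ or Yᵢ₊₁ | Yᵢ or Cᵢ |

Fix a correct jump function j. Starting at a ⊥-leaf z, follow its jump. On reaching Hᵢ or Cᵢ, continue along the jump from hᵢ or cᵢ. By acyclicity this ends at a bare sink δ(z), the *destination* of z. By Lemma 1, every bare sink is a destination.

**Lemma 5.** *Every correct j is of exactly one of the following two kinds.*

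*(I) δ(a) = O, j(b) = e, and j(hᵢ) = yᵢ₊₁ for all 0 ≤ i ≤ n.*

*(II) δ(a) = Yₙ₊₁, δ(b) = O, and j(hᵢ) ≠ yᵢ₊₁ for all 0 ≤ i ≤ n.*

*Proof.* A *route* is a walk along jumps and table edges, in either direction, that contains at least one table edge and uses each choice at most once.

If a route leads from the block of z to a bare sink S, then δ(z) ≠ S. Otherwise jumps would close the route into a closed walk that lies in one switching graph and uses some edge exactly once. This is impossible in a tree.

Write Y_r ⋯ Y_s for the walk along the chain Y₁–W₁–Y₂–⋯–Wₙ–Yₙ₊₁. For 1 ≤ i ≤ n, the following routes and their initial segments give the stated restrictions.

| Routes | Restriction |
|---|---|
| A–X–W₀–E and A–Hᵢ–Wᵢ–Yᵢ | δ(a) ∈ {O, Yₙ₊₁} |
| B–H₀–W₀–X and B–Y₁ ⋯ Yₙ₊₁ | δ(b) ∈ {O, E} |
| Hᵢ–Wᵢ–Cᵢ–W₀–E and Hᵢ–Wᵢ–Yᵢ ⋯ Y₁ | δ(hᵢ) ∉ {E, Y₁,…,Yᵢ} |
| Cᵢ–W₀–E | δ(cᵢ) ≠ E |

Below, ∼ denotes a walk along jumps.

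*Case δ(b) = E.* We have the routes

A–X–W₀–E ∼ B–Y₁ ⋯ Yₙ₊₁ and Cᵢ–W₀–E ∼ B–Y₁ ⋯ Yₙ₊₁.

Thus δ(a) = O, and no cᵢ has any Y_r as its destination. The n+1 sinks Y₁,…,Yₙ₊₁ must therefore be the destinations of h₀,…,hₙ, bijectively. The third restriction forces δ(hᵢ) = Yᵢ₊₁ for every i.

Now hᵢ is the only leaf with destination Yᵢ₊₁, and b is the only leaf with destination E. So these leaves jump directly to their destinations. This is (I).

*Case δ(b) = O.* Only h₀ can have destination E, so δ(h₀) = E. Consequently Y₁ must be the destination of some c_r. The route

A–H_r–W_r–C_r ∼ Y₁–B ∼ O

excludes δ(a) = O. Hence δ(a) = Yₙ₊₁. For i ≥ 1, the route

Hᵢ–A ∼ Yₙ₊₁ ⋯ Yᵢ₊₁

now excludes δ(hᵢ) = Yᵢ₊₁. Together with δ(h₀) = E, this gives (II). ∎

### Conclusion

A linking of kind (I) and one of kind (II) differ at all of b, h₀,…,hₙ. On these leaves, the first takes n+2 distinct values. Therefore both rewiring and (n+1)-closeness preserve the kind, and so the kind is invariant under ≈ₙ₊₁.

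The last operation of fₙ is evaluation of a. Evaluation is the transpose of an identity, so the linking of fₙ sends a to o. Thus fₙ is of kind (I). In the same way, the linking of gₙ sends b to o, so gₙ is of kind (II).

Hence fₙ ≠ gₙ in **F**/≈ₙ₊₁. By Lemma 4, this category satisfies every graph equation of index at most n+1. It is \*-autonomous, and in particular symmetric monoidal closed.

Every finite set of graph equations has bounded index, so no such set implies all the equations fₙ = gₙ. Finally, (TD) has index 3, so **F**/≈₃ satisfies (TD) but not the balanced equation f₂ = g₂. ∎
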